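\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,times}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[thm]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}
\newtheorem{exe}[thm]{Example}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Confined Poisson extensions via factorial moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benzoni, Roy and de la Rue \cite{BRR} proved that when a compact extension $(X\times G,\mu\otimes m_G,T_\phi)$ of a $\sigma$-finite system $(X,\mu,T)$ has infinite ergodic index, the corresponding extension of Poisson suspensions is \emph{confined}. We give a short, self-contained proof. The joint factorial moment measures of a self-joining are invariant under the Cartesian powers of $T_\phi$, and Furstenberg's lemma on ergodic group extensions identifies all of them. With one more argument, we then remove the assumption on the cocycle: it is enough that $T$ have infinite ergodic index. This last result contains both confinement theorems of \cite{BRR}.
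\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivations}

This paper is about confined extensions, a notion introduced by Benzoni \cite{benzoni} in his study of dynamical filtrations. An extension of probability preserving systems is confined if, in any self-joining, the independence of the two copies of the factor forces the independence of the two copies of the whole system.

Benzoni, Roy and de la Rue \cite{BRR} found such extensions among Poisson suspensions. Let $(X,\mu,T)$ preserve an infinite measure, let $\phi$ be a cocycle with values in a compact group $G$, and let $T_\phi$ be the associated skew product. The projection $\pi:X\times G\to X$ induces an extension
\begin{equation}\label{eq:ext}
((X\times G)^*,(\mu\otimes m_G)^*,(T_\phi)_*)\overset{\pi_*}{\longrightarrow}(X^*,\mu^*,T_*).
\end{equation}
Their main theorem \cite[Theorem 3.1]{BRR} says that \eqref{eq:ext} is confined if $T_\phi$ has infinite ergodic index. They also obtain confinement for the trivial cocycle when $T$ has infinite ergodic index \cite[Theorem 2.2]{BRR}.

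Their proof of the main theorem, which is the only earlier one we know of, goes as follows. The atoms of the process are ordered, which turns \eqref{eq:ext} into a skew product with a cocycle in $G^\bbN\rtimes\mathfrak S(\bbN)$. Waiting for the first $k$ atoms to regain their ranks gives a compact extension, which is identified with an induced map of $T_\phi^{\times k}\times T_*$. That map is shown to be ergodic by combining Meyerovitch's theorem on Poisson products \cite{meyerovitch} with Keane's spectral criterion. Furstenberg's lemma then shows that \eqref{eq:ext} is relatively uniquely ergodic. Finally, confinement is deduced through an ergodic decomposition and the splitting theorem of Janvresse, Roy and de la Rue \cite{splittings}.

In Section \ref{sect:main}, we prove the same theorem and keep only one of these ingredients, Furstenberg's lemma, whose short proof we recall. The point is to apply it to the factorial moment measures of the joining. They live on the finite products $(X\times G)^n$, where the ergodicity that the lemma requires is exactly the hypothesis of the theorem.

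Section \ref{sect:any} is not needed for that proof. There we use the same measures to show that \eqref{eq:ext} is confined for \emph{every} cocycle as soon as $T$ has infinite ergodic index (see Theorem \ref{thm:any}). To our knowledge, this is new.

The tools come from earlier work. Viewing joint moment measures of point processes as invariant measures of Cartesian powers, and identifying the processes from them, is the method of Janvresse, Roy and de la Rue \cite{sushi,splittings}. In particular, it is how they prove the splitting theorem. They use ordinary moments, which have a component for each partition of the variables, whereas factorial moments leave a single one. The use of Furstenberg's lemma in this problem is due to \cite{BRR}. For compact extensions of probability preserving systems, the link between confinement and the relative ergodicity of the Cartesian square is \cite[Theorem 3.2]{benzoni}, a criterion that Benzoni credits to a suggestion of Lema\'nczyk.

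\subsection{Notation, joinings and confined extensions}

A \emph{system} $(X,\mu,T)$ consists of a standard Borel space, a non-zero $\sigma$-finite measure and a Borel automorphism preserving it. It has \emph{infinite ergodic index} if $\mu(X)=\infty$ and $(X^n,\mu^{\otimes n},T^{\times n})$ is ergodic for all $n\geq1$. For a measure $M$, we write $M(f):=\int f\,dM$, and $\theta_*M$ is the image of $M$ under a map $\theta$.

An \emph{extension} $(Z,\rho,R)\overset{\pi}{\longrightarrow}(X,\mu,T)$ is given by a measurable map with $\pi_*\rho=\mu$ and $\pi\circ R=T\circ\pi$. An \emph{invariant lift} of $\mu$ is any $R$-invariant measure $M$ on $Z$ such that $\pi_*M=\mu$. A \emph{self-joining} of a probability preserving system $(Z,\rho,R)$ is an $R\times R$-invariant measure on $Z\times Z$ with both marginals equal to $\rho$.

\begin{defi}[Benzoni \cite{benzoni}]
An extension $(Z,\rho,R)\overset{\pi}{\longrightarrow}(X,\mu,T)$ of probability preserving systems is \emph{confined} if $\rho\otimes\rho$ is the only self-joining $\lambda$ of $(Z,\rho,R)$ that satisfies $(\pi\times\pi)_*\lambda=\mu\otimes\mu$.
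\end{defi}

\subsection{Compact extensions and Furstenberg's lemma}

Let $G$ be a compact group with Haar probability $m_G$. As all our spaces are standard, $G$ is taken to be metrizable. A measurable map $\phi:X\to G$ defines the \emph{compact extension} $(X\times G,\mu\otimes m_G,T_\phi)$, where
$$T_\phi(x,g):=(Tx,\,g\,\phi(x)).$$
The next lemma is classical. We include the usual smoothing proof, to make it clear that $\mu$ need not be finite.

\begin{lem}[Furstenberg \cite{furstenberg}]\label{lem:furstenberg}
If $(X\times G,\mu\otimes m_G,T_\phi)$ is ergodic, then $\mu\otimes m_G$ is the only invariant lift of $\mu$.
\end{lem}

\begin{proof}
Let $M$ be an invariant lift. The maps $L_h(x,g):=(x,hg)$ commute with $T_\phi$. So, for each open neighborhood $V$ of the identity,
$$M_V:=\frac1{m_G(V)}\int_V (L_h)_*M\;dm_G(h)$$
is an invariant lift too. The invariance of $m_G$ gives $M_G=\mu\otimes m_G$, hence $M_V\leq(\mu\otimes m_G)/m_G(V)$. The density of $M_V$ with respect to $\mu\otimes m_G$ is $T_\phi$-invariant, so it is constant, and the constant is $1$ because $M_V$ projects onto $\mu$. Thus $M_V=\mu\otimes m_G$. Finally, if $\mu(A)<\infty$ and $u$ is continuous on $G$, uniform continuity gives $M_V(\one_A\otimes u)\to M(\one_A\otimes u)$ as $V$ shrinks to the identity. Therefore $M=\mu\otimes m_G$.
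\end{proof}

\subsection{Poisson suspensions and factorial measures}

Let $X^*$ be the space of counting measures $\omega=\sum_i\delta_{x_i}$ on $X$ that are locally finite, meaning finite on each set of a fixed exhaustion of $X$ by sets of finite measure. Its $\sigma$-algebra is generated by the maps $\omega\mapsto\omega(A)$. The \emph{Poisson measure} $\mu^*$ is the probability under which the counts $\omega(A_j)$ in disjoint sets of finite measure are independent Poisson variables with means $\mu(A_j)$. It is preserved by the almost everywhere defined map $\omega\mapsto T_*\omega$, and $(X^*,\mu^*,T_*)$ is the \emph{Poisson suspension}. An extension $(Z,\rho,R)\overset{\pi}{\longrightarrow}(X,\mu,T)$, with the exhaustion of $Z$ pulled back from $X$, gives the \emph{Poisson extension}
$$(Z^*,\rho^*,R_*)\overset{\pi_*}{\longrightarrow}(X^*,\mu^*,T_*).$$

The $k$-th \emph{factorial measure} of $\omega=\sum_i\delta_{x_i}$ is the measure on $X^k$ given by
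$$\omega^{(k)}:=\sum_{i_1,\dots,i_k\text{ distinct}}\delta_{(x_{i_1},\dots,x_{i_k})},$$
and $\omega^{(0)}$ is the unit mass on a one-point space (see \cite[Chapter 4]{LP}). Only the indices are required to be distinct. So, for any measurable map $\theta$, injective or not,
\begin{equation}\label{eq:image}
(\theta^{\times k})_*\,\omega^{(k)}=(\theta_*\omega)^{(k)}.
\end{equation}
We also need the standard formula
\begin{equation}\label{eq:poisson}
\int\omega^{(k)}\,d\mu^*(\omega)=\mu^{\otimes k}.
\end{equation}
To check it, restrict $\omega$ to a set $A$ with $0<\mu(A)<\infty$. One sees a Poisson number $N$ of independent points of law $\mu(\cdot\cap A)/\mu(A)$, and $\bbE[N(N-1)\cdots(N-k+1)]=\mu(A)^k$.

\section{A Poisson extension over a compact extension of infinite ergodic index}
\label{sect:main}

This section is devoted to the main theorem of \cite{BRR}.

\begin{thm}[Benzoni, Roy, de la Rue]\label{thm:main}
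If the compact extension $(X\times G,\mu\otimes m_G,T_\phi)$ has infinite ergodic index, then the Poisson extension \eqref{eq:ext} is confined.
\end{thm}

We record two elementary facts on moment measures in Section \ref{sect:moments}, and we conclude in Section \ref{sect:conclusion}.

\subsection{Moment measures of a pair of point processes}
\label{sect:moments}

Let $(Z,\rho,R)\overset{\pi}{\longrightarrow}(X,\mu,T)$ be any extension, and let $(\omega_1,\omega_2)$ be a random element of $Z^*\times Z^*$ with law $\lambda$. For $k,\ell\geq0$, we define a measure on $Z^{k+\ell}$ by
$$M_{k,\ell}:=\bbE\big[\omega_1^{(k)}\otimes\omega_2^{(\ell)}\big].$$

\begin{lem}\label{lem:lift}
Assume that $\lambda$ is $R_*\times R_*$-invariant and that
\begin{equation}\label{eq:hyp}
(\pi_*\times\pi_*)_*\lambda=\mu^*\otimes\mu^*.
\end{equation}
Then, for $n:=k+\ell\geq1$, the measure $M_{k,\ell}$ is an $R^{\times n}$-invariant lift of $\mu^{\otimes n}$.
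\end{lem}

\begin{proof}
By \eqref{eq:image} and the invariance of $\lambda$,
$$(R^{\times n})_*M_{k,\ell}=\bbE\big[(R_*\omega_1)^{(k)}\otimes(R_*\omega_2)^{(\ell)}\big]=M_{k,\ell}.$$
By \eqref{eq:image}, \eqref{eq:hyp} and \eqref{eq:poisson},
\[(\pi^{\times n})_*M_{k,\ell}=\bbE\big[(\pi_*\omega_1)^{(k)}\otimes(\pi_*\omega_2)^{(\ell)}\big]=\mu^{\otimes k}\otimes\mu^{\otimes\ell}.\qedhere\]
\end{proof}

The second fact is the well-known determination of a Poisson process by its moments (compare \cite[Chapter 4]{LP} or \cite[Lemma 3.1]{sushi}), written for a pair.

\begin{lem}\label{lem:moments}
If $M_{k,\ell}=\rho^{\otimes(k+\ell)}$ whenever $k+\ell\geq1$, then $\lambda=\rho^*\otimes\rho^*$.
\end{lem}

\begin{proof}
Take disjoint sets $B_1,\dots,B_r\subset Z$ of finite measure and numbers $s_{ij}\in(0,1]$. For $i=1,2$, set $f_i:=\sum_j(s_{ij}-1)\one_{B_j}$. Almost surely, $\omega_i$ has finitely many atoms in $\bigcup_jB_j$. Expanding the product of $1+f_i(z)$ over those atoms, counted with multiplicity, gives
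$$\prod_j s_{ij}^{\,\omega_i(B_j)}=\sum_{k\geq0}\frac{\omega_i^{(k)}(f_i^{\otimes k})}{k!}.$$
Multiply these two identities and take expectations:
$$\bbE\Big[\prod_{i,j}s_{ij}^{\,\omega_i(B_j)}\Big]
=\sum_{k,\ell\geq0}\frac{M_{k,\ell}(f_1^{\otimes k}\otimes f_2^{\otimes\ell})}{k!\,\ell!}
=e^{\rho(f_1)+\rho(f_2)}=\prod_{i,j}e^{(s_{ij}-1)\rho(B_j)}.$$
Fubini's theorem applies because the same series with $|f_i|$ in place of $f_i$ has the finite sum $e^{\rho(|f_1|)+\rho(|f_2|)}$. This generating function shows that the $2r$ variables $\omega_i(B_j)$ are independent and Poisson with means $\rho(B_j)$, which characterizes $\rho^*\otimes\rho^*$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:main}}
\label{sect:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $(Z,\rho,R):=(X\times G,\mu\otimes m_G,T_\phi)$, and let $\lambda$ be a self-joining of $(Z^*,\rho^*,R_*)$ satisfying \eqref{eq:hyp}. Let $n=k+\ell\geq1$. The system $(Z^n,\rho^{\otimes n},R^{\times n})$ is the compact extension of $(X^n,\mu^{\otimes n},T^{\times n})$ by the $G^n$-valued cocycle $(\phi(x_1),\dots,\phi(x_n))$, and it is ergodic by hypothesis. By Lemma \ref{lem:lift}, $M_{k,\ell}$ is an invariant lift of $\mu^{\otimes n}$. So $M_{k,\ell}=\rho^{\otimes n}$ by Lemma \ref{lem:furstenberg}, and $\lambda=\rho^*\otimes\rho^*$ by Lemma \ref{lem:moments}.
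\end{proof}

\begin{rmq}\label{rmq:rue}
We did not use the fact that the marginals of $\lambda$ are $\rho^*$. The proof therefore applies to $\lambda=\eta\otimes\eta$, where $\eta$ is any invariant lift of $\mu^*$, and it gives $\eta=\rho^*$. This recovers the relative unique ergodicity of \eqref{eq:ext}, which is \cite[Theorem 3.6]{BRR}.
\end{rmq}

\section{A Poisson extension over an arbitrary cocycle}
\label{sect:any}

We now drop every ergodicity assumption on the skew product. To treat group extensions and the trivial cocycle together, we take a compact metric space $K$, a Borel probability $\kappa$ on $K$, and a family $(S_x)_{x\in X}$ of $\kappa$-preserving isometries of $K$ onto itself such that $(x,y)\mapsto S_xy$ is measurable. Throughout this section,
$$Z:=X\times K,\qquad \rho:=\mu\otimes\kappa,\qquad R(x,y):=(Tx,S_xy),\qquad\pi(x,y):=x.$$

\begin{thm}\label{thm:any}
If $(X,\mu,T)$ has infinite ergodic index, then the Poisson extension $(Z^*,\rho^*,R_*)\overset{\pi_*}{\longrightarrow}(X^*,\mu^*,T_*)$ is confined.
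\end{thm}

Invariant lifts of $\mu^{\otimes n}$ are no longer unique, so the marginals of the joining have to be used. In Section \ref{sect:periods}, we show that an invariant lift is almost periodic when $R$ acts on its first variable alone. In Section \ref{sect:decouple}, we show that the first variable of $M_{k,\ell}$ decouples from the others when it is tested against a function of small $L^2$ norm. We conclude in Section \ref{sect:final} by averaging over almost periods. This adapts the end of the proof of \cite[Theorem 2.6]{splittings}, where a moment measure is exactly invariant under a shift of some of its variables, and is averaged along that shift.

A \emph{test function} will be a function $\one_A\otimes u$ on $Z$, where $\mu(A)<\infty$ and $u:K\to[0,1]$ is Lipschitz. Tensor products of $n$ test functions determine the measures on $Z^n$ that project onto $\mu^{\otimes n}$.

\subsection{Almost periods of an invariant lift}
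\label{sect:periods}

The next lemma rests on a familiar feature of isometric extensions: over an ergodic base, two equivariant sections stay at a constant distance.

\begin{lem}\label{lem:periods}
Assume that $T^{\times n}$ is ergodic, and let $M$ be an $R^{\times n}$-invariant lift of $\mu^{\otimes n}$. Let $f$ be a test function, $F$ a tensor product of $n-1$ test functions, and $\varepsilon>0$. Then the set
$$P:=\big\{p\in\bbZ \,:\, |M((f\circ R^p)\otimes F)-M(f\otimes F)|\leq\varepsilon\big\}$$
is syndetic, i.e.\ $P+J=\bbZ$ for some finite set $J$.
\end{lem}

\begin{proof}
Give $K^n$ the maximum metric, and give the space $\mathcal P(K^n)$ of its probability measures the Kantorovich metric
$$W(\alpha,\beta):=\sup\{|\alpha(u)-\beta(u)| \,:\, u\text{ is $1$-Lipschitz}\}.$$
This metric induces the weak topology, so $\mathcal P(K^n)$ is compact. Isometries of $K^n$ preserve $W$.

Since $R\times\Id_{Z^{n-1}}$ commutes with $R^{\times n}$, each $M^p:=(R^p\times\Id_{Z^{n-1}})_*M$ is an invariant lift of $\mu^{\otimes n}$. Disintegrate it over $X^n$ into measures $M^p_\bx\in\mathcal P(K^n)$, and set
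$$d_{p,q}(\bx):=W(M^p_\bx,M^q_\bx).$$
Suppose that $Q(\bx,\by)=(\theta\bx,Q_\bx\by)$, where $\theta$ is an automorphism of $(X^n,\mu^{\otimes n})$ and each $Q_\bx$ is an isometry of $K^n$. By uniqueness of the disintegration, $(Q_*M^p)_{\theta\bx}=(Q_\bx)_*M^p_\bx$ for almost every $\bx$. Applying this to $Q=R^{\times n}$ and to $Q=R\times\Id_{Z^{n-1}}$, we get, almost everywhere,
$$d_{p,q}\circ T^{\times n}=d_{p,q}\qquad\text{and}\qquad d_{p+1,q+1}\circ(T\times\Id_{X^{n-1}})=d_{p,q}.$$
So $d_{p,q}$ is almost everywhere equal to a constant $d(p-q)$ that depends only on $p-q$.

Choose one point $\bx$ at which $d_{p,q}(\bx)=d(p-q)$ for all $p,q\in\bbZ$. The set $\{M^p_\bx : p\in\bbZ\}$ is totally bounded. Hence, for $\delta>0$, there is a finite set $J\subset\bbZ$ such that every $p\in\bbZ$ satisfies $d(p-q)\leq\delta$ for some $q\in J$. In other words, $\{p: d(p)\leq\delta\}$ is syndetic.

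Finally, write $f\otimes F=\one_E(\bx)\,v(\by)$, where $\mu^{\otimes n}(E)<\infty$ and $v$ is $L$-Lipschitz on $K^n$. Then
$$|M^p(f\otimes F)-M(f\otimes F)|\leq L\,\mu^{\otimes n}(E)\,d(p),$$
so $P$ contains $\{p:d(p)\leq\delta\}$ when $\delta$ is small enough.
\end{proof}

For the trivial cocycle $S_x=\Id$, the lemma is immediate: the disintegration $\bx\mapsto M_\bx$ is $T^{\times n}$-invariant, hence constant, and $P=\bbZ$.

\subsection{Decoupling one variable}
\label{sect:decouple}

The following estimate involves no dynamics.

\begin{lem}\label{lem:decouple}
Assume that both marginals of $\lambda$ are $\rho^*$. Let $k\geq1$, $\ell\geq0$, and let $F$ be a tensor product of $k+\ell-1$ test functions. There is a constant $C$ such that, for every non-negative $h\in L^1(\rho)\cap L^2(\rho)$,
$$\big|M_{k,\ell}(h\otimes F)-\rho(h)\,M_{k-1,\ell}(F)\big|\leq C\,\|h\|_{L^2(\rho)}.$$
\end{lem}

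\begin{proof}
Choose $B\subset Z$ of finite measure such that $F$ vanishes outside $B^{k+\ell-1}$, and set $Y:=(\omega_1^{(k-1)}\otimes\omega_2^{(\ell)})(F)$. Then $\bbE[Y]=M_{k-1,\ell}(F)$. Moreover $0\leq Y\leq\omega_1(B)^{k-1}\omega_2(B)^\ell$, so $Y\in L^2(\lambda)$.

Expand $\omega_1(h)\,Y$ as a sum over the indices of the atoms. The terms in which the index used for $h$ differs from the $k-1$ indices of $\omega_1$ used for $F$ add up to $(\omega_1^{(k)}\otimes\omega_2^{(\ell)})(h\otimes F)$. In every other non-zero term, $h$ is evaluated at a point of $B$. Therefore
$$0\leq\omega_1(h)\,Y-(\omega_1^{(k)}\otimes\omega_2^{(\ell)})(h\otimes F)\leq\omega_1(h\one_B)\,Y,$$
and the quantity to be estimated is at most
$$\big|\bbE[(\omega_1(h)-\rho(h))\,Y]\big|+\bbE[\omega_1(h\one_B)\,Y].$$
From the cases $k=1,2$ of \eqref{eq:poisson}, the variable $\omega_1(h)$ has mean $\rho(h)$ and variance $\rho(h^2)$, and
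$$\bbE[\omega_1(h\one_B)^2]=\rho(h^2\one_B)+\rho(h\one_B)^2\leq(1+\rho(B))\,\rho(h^2).$$
The Cauchy--Schwarz inequality gives the result with $C:=\big(1+\sqrt{1+\rho(B)}\big)\|Y\|_{L^2(\lambda)}$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:any}}
\label{sect:final}

\begin{proof}[Proof of Theorem \ref{thm:any}]
Let $\lambda$ be a self-joining of $(Z^*,\rho^*,R_*)$ satisfying \eqref{eq:hyp}. Fix $k\geq1$, $\ell\geq0$, a test function $f=\one_A\otimes u$, a tensor product $F$ of $k+\ell-1$ test functions, and $\varepsilon>0$. By Lemma \ref{lem:lift}, we can apply Lemma \ref{lem:periods} to $M_{k,\ell}$. Let $P$ be the resulting syndetic set, and $P_N:=P\cap[1,N]$. There is $c>0$ such that $\#P_N\geq cN$ for all large $N$. For such $N$, the function
$$h_N:=\frac1{\#P_N}\sum_{p\in P_N}f\circ R^p$$
satisfies
$$\rho(h_N)=\rho(f)\qquad\text{and}\qquad|M_{k,\ell}(h_N\otimes F)-M_{k,\ell}(f\otimes F)|\leq\varepsilon.$$
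Hence, by Lemma \ref{lem:decouple},
\begin{equation}\label{eq:final}
\big|M_{k,\ell}(f\otimes F)-\rho(f)\,M_{k-1,\ell}(F)\big|\leq\varepsilon+C\,\|h_N\|_{L^2(\rho)}.
\end{equation}
On the other hand,
$$0\leq h_N(x,y)\leq\frac1{cN}\sum_{p=1}^N\one_A(T^px).$$
Since $T$ is ergodic and $\mu$ is infinite, the only invariant function in $L^2(\mu)$ is $0$. So the right-hand side tends to $0$ in $L^2(\mu)$, by von Neumann's ergodic theorem. Letting $N\to\infty$ and then $\varepsilon\to0$ in \eqref{eq:final}, we obtain
$$M_{k,\ell}=\rho\otimes M_{k-1,\ell}.$$
As $\omega_2$ has law $\rho^*$, formula \eqref{eq:poisson} gives $M_{0,\ell}=\rho^{\otimes\ell}$. By induction on $k$, we get $M_{k,\ell}=\rho^{\otimes(k+\ell)}$ for all $k,\ell$, and Lemma \ref{lem:moments} yields $\lambda=\rho^*\otimes\rho^*$.
\end{proof}

\begin{cor}\label{cor:any}
Let $(X,\mu,T)$ have infinite ergodic index.
\begin{enumerate}
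\item[(i)] The extension \eqref{eq:ext} is confined for every compact metrizable group $G$ and every measurable cocycle $\phi:X\to G$.
\item[(ii)] {\upshape(\cite[Theorem 2.2]{BRR})} For every standard probability space $(K,\kappa)$, the extension
$$((X\times K)^*,(\mu\otimes\kappa)^*,(T\times\Id)_*)\longrightarrow(X^*,\mu^*,T_*)$$
is confined.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), equip $G$ with a compatible bi-invariant metric and set $S_xg:=g\,\phi(x)$. For (ii), identify $K$ with a Borel subset of $[0,1]$, view $\kappa$ as a measure on $[0,1]$, and set $S_x:=\Id$.
\end{proof}

\begin{exe}
Let $T$ have infinite ergodic index, let $G:=\bbR/\bbZ$, and let $\phi$ be an irrational constant $\alpha$. The extension \eqref{eq:ext} is confined by Corollary \ref{cor:any}, although neither theorem of \cite{BRR} applies.

Indeed, $T_\phi\times T_\phi$ preserves $g_1-g_2$, so $T_\phi$ does not have infinite ergodic index. On the other hand, $T_\phi$ is ergodic, so it is not isomorphic to $T\times\Id_G$. To see this, let $c_j(x)$ be the $j$-th Fourier coefficient in $g$ of a bounded invariant function. Then $c_j\circ T=e^{-2\pi ij\alpha}c_j$, so $c_j(x)\overline{c_j(x')}$ is $T\times T$-invariant. It follows that $c_j$ is constant, and then that $c_j=0$ for $j\neq0$.

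The conclusion of Remark \ref{rmq:rue} fails in this example: one gets a second invariant lift of $\mu^*$ by giving all the atoms the same coordinate in $G$, chosen uniformly and independently of their positions.
\end{exe}

\begin{rmq}
Unlike the assumption on the cocycle, the assumption on $T$ cannot simply be dropped. It is shown in \cite[Section 2.4]{BRR} that the trivial cocycle over the translation $x\mapsto x+1$ of $\bbR$ gives a Poisson extension that is not confined.
\end{rmq}

\end{document}
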